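\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\br{{\bf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Equality of spectral radii and Collatz-Wielandt bounds
for order-bounded homogeneous maps, by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a continuous, homogeneous, order-preserving and uniformly
order-bounded map on a cone that need not be normal or solid. Thieme has shown
that the cone spectral radius of $B$ equals the lower and upper
Collatz-Wielandt bounds and, if positive, is an eigenvalue. His assumption is
that $B$ is compact, or that the cone is complete and $B$ is a compact
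order-preserving perturbation of a positive linear map with smaller spectral
radius. We give a short, self-contained proof. It solves $\lambda x=B(x)+u$ by
monotone iteration and lets $\lambda$ decrease to the upper Collatz-Wielandt
bound. It uses no fixed point theorem, fixed point index, measure of
noncompactness or projective metric, and it assumes no version of the
Krein-Rutman theorem.
\end{abstract}


\section{Introduction and outline of concepts and results}

The long-term growth of a population with two sexes is often governed by a map
$B$ that is homogeneous and order-preserving but not additive. Its growth
factor can be estimated from inequalities $B(x)\ge\lambda x$ and
$B(x)\le\lambda x$. The comparison theory of Thieme \cite{Thi14} culminates in
the theorem that, under a compactness condition, both kinds of estimates are
sharp and the growth factor is an eigenvalue. Our purpose is an elementary proof
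of this theorem in its full generality.

\subsection{Cones and homogeneous maps}

Let $X$ be a real normed vector space and $X_+\ne\{0\}$ a {\em cone} in $X$:
a closed convex set with $\alpha X_+\subseteq X_+$ for $\alpha\ge0$ and
$X_+\cap(-X_+)=\{0\}$. We write $x\le y$ for $y-x\in X_+$, and
\[
\dot X_+=X_+\setminus\{0\},\qquad [0,w]=\{x\in X;\ 0\le x\le w\}.
\]
Inequalities pass to limits because $X_+$ is closed. The cone is not assumed to
be normal, so an order interval $[0,w]$ may be unbounded in norm. The cone is
{\em solid} if its interior $\breve X_+$ is not empty. For $x,u\in X_+$, the
notation $x\sim u$ means that $\alpha u\le x\le\beta u$ with some
$\alpha,\beta>0$.

A map $B:X_+\to X_+$ is
\begin{itemize}
\item {\em homogeneous} if $B(\alpha x)=\alpha B(x)$ for $\alpha\ge0$,
$x\in X_+$;
\item {\em order-preserving} if $0\le x\le y$ implies $B(x)\le B(y)$;
\item {\em bounded} if $\|B\|_+=\sup\{\|B(x)\|;\ x\in X_+,\ \|x\|\le1\}$ is
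finite;
\item {\em compact} if it maps each bounded set into a compact subset of $X$;
\item {\em uniformly $u$-bounded}, where $u\in\dot X_+$, if for some $c>0$
\begin{equation}\label{eq:u-bounded}
B(x)\le c\|x\|u,\qquad x\in X_+.
\end{equation}
\end{itemize}

\subsection{Spectral radii and Collatz-Wielandt numbers}

We keep the notation of \cite{Thi14}. Let $B:X_+\to X_+$ be homogeneous, bounded
and order-preserving. Its {\em cone}, {\em local} and {\em orbital spectral
radii} are
\begin{gather*}
\br_+(B)=\lim_{n\to\infty}\|B^n\|_+^{1/n},\\
\gamma_B(x)=\limsup_{n\to\infty}\|B^n(x)\|^{1/n},\qquad
\br_o(B)=\sup_{x\in X_+}\gamma_B(x).
\end{gather*}
The {\em lower} and {\em upper Collatz-Wielandt numbers} at $x\in\dot X_+$ are
\[
[B]_x=\sup\{\lambda\ge0;\ B(x)\ge\lambda x\},\qquad
\|B\|_x=\inf\{\lambda\ge0;\ B(x)\le\lambda x\},
\]
with $\inf\emptyset=\infty$. For $u\in\dot X_+$, they give rise to the lower and
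upper {\em Collatz-Wielandt bounds} (left) and {\em radii} (right),
\begin{align*}
cw(B)&=\sup_{x\in\dot X_+}[B]_x,&
\br_{cw}(B)&=\sup_{x\in\dot X_+}\ \sup_{n\in\N}\,[B^n]_x^{1/n},\\
CW_u(B)&=\inf_{x\sim u}\|B\|_x,&
\eta^u(B)&=\inf_{n\in\N}\|B^n\|_u^{1/n}.
\end{align*}
If $X_+$ is solid, one also sets $CW(B)=\inf\{\|B\|_x;\ x\in\breve X_+\}$.

\subsection{Equality of the bounds and radii}

\begin{theorem}\label{re:main}
Let $K,A:X_+\to X_+$ be homogeneous and order-preserving, with $K$ compact and
continuous. Let $u\in\dot X_+$ and let $B=K+A$ be uniformly $u$-bounded. Assume
one of the following.
\begin{itemize}
\item[(a)] $A=0$.
\item[(b)] $X_+$ is complete, and $A$ is the restriction of a bounded linear map
on $X$ whose spectral radius $\br(A)=\lim\|A^n\|^{1/n}$ is less than $\br_+(B)$.
\item[(c)] $X_+$ is complete, and $A$ has a Lipschitz constant $a<\br_+(B)$.
\end{itemize}
Then
\[
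cw(B)=\br_{cw}(B)=\eta^u(B)=\gamma_B(u)=\br_o(B)=\br_+(B)=CW_u(B).
\]
If the common value $r$ is positive, then $B(v)=rv$ for some $v\in\dot X_+$ that
lies below a multiple of $u$.
\end{theorem}

Cases (a), (b) and (c) correspond to Theorem 12.14, Theorem 12.17 and the first
alternative of Remark 12.15 in \cite{Thi14}. The introduction of that paper
presents the result in the following form \cite[Thm.1.17]{Thi14}.

\begin{corollary}\label{re:solid}
Let $X_+$ be solid and complete, and let $B=K+A$ with $K$ and $A$ as in
Theorem \ref{re:main}(b), but without assuming (\ref{eq:u-bounded}). Then the
conclusions of Theorem \ref{re:main} hold for each $u\in\breve X_+$, and
$CW_u(B)=CW(B)$.
\end{corollary}

\subsection{Earlier proofs and the sources of this one}

For compact homogeneous maps, positive eigenvectors go back to Krein and Rutman
\cite{KrRu}. That $\br_+(B)$ is an eigenvalue if it is positive is due to
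Nussbaum \cite{Nus81} (see also \cite{LeNu}). Mallet-Paret and Nussbaum
\cite{MPNu} treat noncompact maps by combining the fixed point index with
measures of noncompactness. Building on their work, Akian, Gaubert and Nussbaum
\cite{AGN} obtain the Collatz-Wielandt characterization on normal solid cones.

The proof of case (b) in \cite{Thi14} applies the eigenvector theorem
\cite[Thm.3.1]{MPNu} to high powers of perturbed maps
$B_\epsilon=B+\epsilon\psi(\cdot)u$, where $\psi$ is the monotone companion
half-norm. A uniqueness result for strictly increasing maps
\cite[Prop.9.7]{Thi14} then yields eigenvectors of $B_\epsilon$ itself. The
return to $B$ requires an upper semicontinuity theorem for the companion
spectral radius \cite[Thm.11.2]{Thi14} and several comparison theorems. Later
work of Thieme \cite{Thi17} also perturbs the map and finds the eigenvectors of
the perturbations by Hilbert's projective metric. The subject is developed
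further in the monograph \cite{Thi24}. Our detailed comparison is with
\cite{Thi14}; we have not examined the proofs in these two later texts.

We leave $B$ unchanged and start from $\rho=CW_u(B)$ rather than from
$\br_+(B)$. The definition of $\rho$ is used twice. For $\lambda>\rho$, it
supplies an order interval in which
\begin{equation}\label{eq:resolvent}
\lambda x=B(x)+u
\end{equation}
can be solved by iteration. It also forces the solutions to blow up as $\lambda$
decreases to $\rho$, and so their normalizations accumulate at an eigenvector.
One norm estimate, Lemma \ref{re:estimate}, makes up for the lack of normality.
It bounds the iteration and at the same time gives $\br_+(B)\le\rho$.

The scheme of supersolution, iteration and blow-up is borrowed from the theory
of principal eigenvalues of homogeneous elliptic operators; see Birindelli and
Demengel \cite{BiDe06,BiDe07}, who build on \cite{BNV}. For linear maps, it
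amounts to the classical blow-up of the resolvent (cf.\ \cite{Bon58}). Zhang and
Zhao \cite[L.2.2]{ZhZh} solve (\ref{eq:resolvent}) on $\R^m_+$ by the same
iteration, taking the Collatz-Wielandt formula as known. Lemma \ref{re:estimate}
is an order version of Ehrling's lemma, and we iterate it in the manner of
Ionescu Tulcea and Marinescu \cite{ITM}. It replaces the subsequence argument
of Bonsall \cite{Bon58} that is used in \cite[Thm.12.4]{Thi14} and ends in the
same contradiction. Our contribution is to show that these elementary devices
are enough for the whole theorem.

Sections \ref{sec:lemmas} and \ref{sec:eigen} contain the complete proof.
Section \ref{sec:companion} is an independent supplement on the companion
spectral radii of \cite{Thi14}, which the proof does not need.


\section{A norm estimate and a convergence lemma}
\label{sec:lemmas}

\begin{lemma}\label{re:estimate}
Let $K:X_+\to X_+$ be homogeneous, order-preserving and compact. For each
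$w\in X_+$ and $\epsilon>0$, there is some $M\ge0$ such that
\[
\|K(x)\|\le\epsilon\|x\|+M,\qquad x\in[0,w].
\]
\end{lemma}

\begin{proof}
Otherwise there are $x_n\in[0,w]$ with $\|K(x_n)\|>\epsilon\|x_n\|+n$. Since $K$
is bounded, $\|x_n\|\to\infty$. The vectors $y_n=K(x_n/\|x_n\|)$ satisfy
\[
\|y_n\|>\epsilon,\qquad 0\le y_n\le K(w)/\|x_n\|.
\]
By compactness, a subsequence converges to some $y$. Then $\|y\|\ge\epsilon$ and
$0\le y\le0$, which is impossible.
\end{proof}

\begin{lemma}\label{re:converge}
Let $A:X_+\to X_+$ have the Lipschitz constant $a$, and let $A=0$ or $X_+$ be
complete. Let $\lambda>a$ and $j\in\{0,1\}$. If $(x_n)$ is a bounded sequence in
$X_+$ and $y_n=\lambda x_{n+j}-A(x_n)$ converges, then $(x_n)$ converges in
$X_+$.
\end{lemma}

\begin{proof}
This is clear for $A=0$. In the other case, we use
\[
\lambda\|x_{m+j}-x_{n+j}\|\le a\|x_m-x_n\|+\|y_m-y_n\|.
\]
The finite number $d=\limsup_{m,n\to\infty}\|x_m-x_n\|$ thus satisfies
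$\lambda d\le ad$. So $d=0$, and $(x_n)$ is a Cauchy sequence in the complete
set $X_+$.
\end{proof}


\section{From the upper Collatz-Wielandt bound to an eigenvector}
\label{sec:eigen}

\begin{proposition}\label{re:eigen}
Let $K,A:X_+\to X_+$ be homogeneous and order-preserving, with $K$ compact and
continuous and $A$ Lipschitz continuous with constant $a\ge0$. Let $A=0$ or
$X_+$ be complete. Let $B=K+A$ satisfy (\ref{eq:u-bounded}), and set
$\rho=CW_u(B)$. Then
\[
\br_+(B)\le\max\{a,\rho\}.
\]
If $\rho>a$, then $B(v)=\rho v$ for some $v\in X_+$ with $\|v\|=1$.
\end{proposition}

\begin{proof}
By (\ref{eq:u-bounded}), $\rho\le c\|u\|<\infty$. Let $\lambda>\max\{a,\rho\}$.

\smallskip
{\em Step 1: Bounded orbits.}
By the definition of $\rho$, there are $w\sim u$ and $\mu<\lambda$ with
$B(w)\le\mu w$. After multiplying $w$ by a large number, $u\le(\lambda-\mu)w$,
and so $B(w)+u\le\lambda w$. Hence the order-preserving maps
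\[
F(x)=\lambda^{-1}(B(x)+u),\qquad G(x)=\lambda^{-1}B(x)
\]
take $[0,w]$ into itself. Choose $\epsilon>0$ with $q=(a+\epsilon)/\lambda<1$.
By Lemma \ref{re:estimate} and $\|A(x)\|\le a\|x\|$, there is some $N\ge0$ such
that $\|F(x)\|$ and $\|G(x)\|$ are at most $q\|x\|+(1-q)N$ for $x\in[0,w]$. By
induction,
\begin{equation}\label{eq:orbits}
\|F^n(x)\|,\ \|G^n(x)\|\le\|x\|+N,\qquad x\in[0,w],\ n\in\N.
\end{equation}
If $x\in X_+$ and $c\|x\|\le1$, then $G(x)\le u/\lambda\le w$ by
(\ref{eq:u-bounded}). We apply (\ref{eq:orbits}) to $G(x)$ and obtain
$\|G^{n+1}\|_+\le\|G\|_++cN$ for all $n$. Thus $\br_+(B)\le\lambda$. Since
$\lambda>\max\{a,\rho\}$ is arbitrary, the first assertion follows.

\smallskip
{\em Step 2: Iteration.}
The sequence $x_n=F^n(0)$ is increasing, and it is bounded by (\ref{eq:orbits}).
So $(K(x_n))$ is an increasing sequence in a compact set. If $y$ and $z$ are
limits of two of its subsequences, then $K(x_n)\le z$ for all $n$, and so
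$y\le z$. By symmetry, $y=z$. Hence $(K(x_n))$ converges. Since
\[
\lambda x_{n+1}-A(x_n)=K(x_n)+u,
\]
Lemma \ref{re:converge} shows that $(x_n)$ has a limit $z_\lambda\in X_+$. By
the continuity of $B$,
\begin{equation}\label{eq:solution}
\lambda z_\lambda=B(z_\lambda)+u.
\end{equation}

\smallskip
{\em Step 3: Blow-up.}
Set $s=c\|z_\lambda\|$. By (\ref{eq:u-bounded}) and (\ref{eq:solution}),
\[
u\le\lambda z_\lambda\le(1+s)u,\qquad
B(z_\lambda)\le su=s\big(\lambda z_\lambda-B(z_\lambda)\big).
\]
So $z_\lambda\sim u$ and $(1+s)B(z_\lambda)\le s\lambda z_\lambda$. The
definition of $\rho$ gives $(1+s)\rho\le s\lambda$, that is,
\begin{equation}\label{eq:blow-up}
\rho\le c\,(\lambda-\rho)\,\|z_\lambda\|.
\end{equation}
Now let $\rho>a$, and let $\lambda_n>\rho$ with $\lambda_n\to\rho$. By
(\ref{eq:blow-up}), $\|z_{\lambda_n}\|\to\infty$. By (\ref{eq:solution}), the
unit vectors $v_n=z_{\lambda_n}/\|z_{\lambda_n}\|$ satisfy
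\[
\rho v_n-A(v_n)-K(v_n)=(\rho-\lambda_n)v_n+u/\|z_{\lambda_n}\|\longrightarrow0.
\]
Along a subsequence, $(K(v_n))$ converges, and then so does $(v_n)$ by Lemma
\ref{re:converge}. The limit $v\in X_+$ has norm one and satisfies
$B(v)=\rho v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{re:main}]
Case (b) reduces to case (c) by the usual renorming. Choose $a$ with
$\br(A)<a<\br_+(B)$. Then $\|x\|'=\sup_{n\ge0}a^{-n}\|A^nx\|$ is an equivalent
norm with $\|Ax\|'\le a\|x\|'$. An equivalent norm changes neither the remaining
hypotheses nor the seven numbers in the theorem.

So assume (c), or (a) with $a=0$. We show that
\begin{equation}\label{eq:cycle}
\begin{split}
cw(B)\le\br_{cw}(B)&\le\eta^u(B)\le\gamma_B(u)\le\br_o(B)\\
&\le\br_+(B)\le CW_u(B)\le cw(B).
\end{split}
\end{equation}
The first, fourth and fifth inequalities are immediate from the definitions.

For the second, let $B^m(x)\ge s^mx$ and $B^k(u)\le t^ku$, where
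$x\in\dot X_+$, $s,t>0$ and $m,k\in\N$. We need $s\le t$. By
(\ref{eq:u-bounded}), $x\le s^{-m}B^m(x)\le\beta u$ for some $\beta>0$. For all
multiples $n$ of $mk$,
\[
s^nx\le B^n(x)\le\beta B^n(u)\le\beta t^nu.
\]
If $s>t$, we divide by $s^n$, let $n\to\infty$ and reach the contradiction
$x\le0$.

For the third, (\ref{eq:u-bounded}) gives $B^{n+1}(u)\le c\|B^n(u)\|u$. So
$(\eta^u(B))^{n+1}\le c\|B^n(u)\|$, and we take $n$th roots and let
$n\to\infty$.

The last two inequalities come from Proposition \ref{re:eigen}, with
$\rho=CW_u(B)$. Since $a=0$ or $a<\br_+(B)$, the estimate
$\br_+(B)\le\max\{a,\rho\}$ yields $\br_+(B)\le\rho$. If $\rho=0$, then
$\rho\le cw(B)$ trivially. If $\rho>0$, then $\rho>a$ in both cases, and there
is a unit vector $v\in X_+$ with $B(v)=\rho v$. Hence $\rho\le[B]_v\le cw(B)$.
This proves (\ref{eq:cycle}) and provides the eigenvector, which satisfies
$v\le(c/\rho)u$ by (\ref{eq:u-bounded}).
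\end{proof}

\begin{proof}[Proof of Corollary \ref{re:solid}]
Let $X_+$ contain the closed ball with center $u$ and radius $\delta>0$. Then
$y\le\delta^{-1}\|y\|u$ for all $y\in X$. So the bounded map $B$ is uniformly
$u$-bounded, and Theorem \ref{re:main} applies. The same inequality, used at $u$
and at $x$, shows that $x\sim u$ for each $x\in\breve X_+$. Conversely, if
$x\ge\alpha u$ with $\alpha>0$, then $X_+$ contains the ball with center $x$ and
radius $\alpha\delta$. So $\breve X_+=\{x;\ x\sim u\}$ and $CW(B)=CW_u(B)$.
\end{proof}


\section{A supplement on the companion spectral radii}
\label{sec:companion}

On $X_+$, the monotone companion norm of \cite{Thi14} is given by
\[
\psi(x)=\inf\{\|y\|;\ y\ge x\}=d(x,-X_+).
\]
It is homogeneous and order-preserving, and $\psi(x)\le\|x\|$. It is positive on
$\dot X_+$ because $-X_+$ is closed. The companion radii are obtained by putting
$\psi$ in place of the norm,
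\[
\br_o^\sharp(B)=\sup_{x\in X_+}\limsup_{n\to\infty}\psi(B^n(x))^{1/n},\qquad
\br_+^\sharp(B)=\lim_{n\to\infty}b_n^{1/n},
\]
where $b_n=\sup\{\psi(B^n(x));\ x\in X_+,\ \psi(x)\le1\}$.

The next result is \cite[Thm.1.8]{Thi14}, with continuity of $B$ dropped from
its last part. It shows that both companion radii can be added to the equalities
in Theorem \ref{re:main}. The inequalities are proved essentially as in
\cite{Thi14}. For the last part, we replace the Baire category argument used
there by a construction adapted from M\"uller and Peperko \cite[Sec.3]{MuPe}.

\begin{theorem}
Let $B:X_+\to X_+$ be homogeneous, bounded and order-preserving. Then
\[
cw(B)\le\br_{cw}(B)\le\br_o^\sharp(B)\le\br_o(B)\le\br_+(B)
\]
and $\br_o^\sharp(B)\le\br_+^\sharp(B)\le\br_+(B)$. If $X_+$ is complete, then
$\br_+^\sharp(B)=\br_o^\sharp(B)\le\br_o(B)$.
\end{theorem}

\begin{proof}
If $x\in X_+$, $\psi(x)\le1$ and $\theta>1$, then $x\le\theta y$ for some
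$y\in X_+$ with $\|y\|\le1$. Therefore
\begin{equation}\label{eq:companion}
b_n=\sup\{\psi(B^n(y));\ y\in X_+,\ \|y\|\le1\}\le\|B^n\|_+,
\end{equation}
and $\br_+^\sharp(B)\le\br_+(B)$. If $B^m(x)\ge s^mx$ with $x\in\dot X_+$ and
$s>0$, then $\psi(B^{mn}(x))\ge s^{mn}\psi(x)$ for all $n$. Since $\psi(x)>0$,
this gives $\br_{cw}(B)\le\br_o^\sharp(B)$. The other inequalities follow from
the definitions.

Let $X_+$ be complete. By (\ref{eq:companion}), there are $y_n\in X_+$ with
$\|y_n\|\le1$ and $\psi(B^n(y_n))\ge b_n/2$. The sum
$y=\sum_{n=1}^\infty n^{-2}y_n$ exists in $X_+$, and $y\ge n^{-2}y_n$. So
$\psi(B^n(y))\ge b_n/(2n^2)$ for all $n$, and
$\br_o^\sharp(B)\ge\br_+^\sharp(B)$.
\end{proof}


\end{document}
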